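\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Inv}{{\mathrm{Inv}}}
\newcommand{\tp}{{\mathrm{top}}}
\newcommand{\lel}{\le_{\mathcal{L}}}

\begin{document}
\title{Semicontinuity of the lowest two-sided cell in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e conjectured that the Kazhdan--Lusztig cells of a Coxeter group are governed by a finite arrangement of hyperplanes in the space of weights, and that cells can only merge when the weights move to the boundary of a facet. We prove this for the lowest two-sided cell, and for the left cells that it contains, in every Coxeter group of finite rank. The arrangement is explicit, weights are allowed to vanish, and Lusztig's conjectures P1--P15 are not assumed. For affine Weyl groups the result is a theorem of Bonnaf\'e and Guilhot. We also treat the highest cell, and deduce that all two-sided cells behave as predicted near certain boundary weights of some hyperbolic groups.
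\end{abstract}

\maketitle

\section{Introduction}

The cells of a Coxeter group $W$ were defined by Kazhdan and Lusztig \cite{KL}, and Lusztig extended the definition to Hecke algebras with unequal parameters (see \cite{L2, Bo2}). In this generality the partition into cells depends on a weight function. Bonnaf\'e's semicontinuity conjecture \cite{Bo1} describes the dependence. Among other things, it predicts that a cell for a weight function $L_0$ is a union of cells for every weight function $L$ close enough to $L_0$. For an infinite group this cannot be read off from continuity. The exponents in Kazhdan--Lusztig polynomials are unbounded, so an arbitrarily small change of the weights can reverse the signs of some of them.

The conjecture was verified by Guilhot for the affine Weyl groups of rank $2$ \cite{Gu2}. Explicit descriptions of the cells are also available for groups with complete graph, right-angled groups and hyperbolic groups of rank $3$ \cite{Xie2, GX}. For all affine Weyl groups, Bonnaf\'e and Guilhot \cite{BG} proved the above prediction for the lowest two-sided cell and its left cells. Their main concern is the asymptotic case, in which $L_0$ vanishes on some generators.

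In this article we prove the same statement for all Coxeter groups of finite rank. To our knowledge this was open. We do not prove the whole conjecture: the intermediate cells are reached only in a special case, and we do not address its minimality assertion.

The lowest cell of a general Coxeter group with positive weights was described by Xi \cite{Xi} and Xie \cite{Xie1}, assuming Lusztig's bound on the degrees of the structure constants. Chen and Hu \cite{CH} showed that these degrees are bounded, and Hu and Xue \cite{HX} proved Lusztig's bound. (They report another proof by Gan, Tang and Xie, which draws on a preprint of Tang.) We use the theorem of Hu and Xue, and we adapt one of their arguments. That argument moves only upwards in the weak order. When some weights vanish one also has to move downwards across walls of weight zero, and the main new point is to control degrees during such moves. The passage from degree estimates to cells follows the induction method of Geck \cite{Ge} and Guilhot \cite{Gu1}, as in \cite{BG}.

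In \S\ref{sec:conj} we recall the conjecture and state the main result, Theorem~\ref{main}. The proof occupies \S\ref{sec:res}. Section~\ref{sec:appl} contains the applications.

\section{The conjecture}\label{sec:conj}

Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $l$ and Bruhat order $\le$. We write $z=x.y$ if $z=xy$ and the lengths add. A subset $J\subset S$ is {\em spherical} if $W_J$ is finite, and then $w_J$ is the longest element of $W_J$. We denote by $W^J$ and ${}^JW$ the sets of shortest elements of the cosets $xW_J$ and $W_Jx$.

Let $S_1,\dots,S_k$ be the classes of $S$ under conjugacy in $W$. A {\em weight function} is a map $L\colon W\to\R$ with $L(x.y)=L(x)+L(y)$. It is determined by its values $L(S_i)$, so the weight functions form a space $\R^k$. For $m\in\Z^k$ we put $L(m)=\sum m_iL(S_i)$.

Let $\cA=\bigoplus_{\gamma\in\R}\Z v^\gamma$ and $\cA_{<0}=\bigoplus_{\gamma<0}\Z v^\gamma$. The Hecke algebra $\cH=\cH_L$ has an $\cA$-basis $(T_w)_{w\in W}$, with $T_{x.y}=T_xT_y$ and $T_s^2=1+(v^{L(s)}-v^{-L(s)})T_s$. The bar involution is given by $\overline{v^\gamma}=v^{-\gamma}$ and $\overline{T_s}=T_s^{-1}$. Put $\cH_{<0}=\bigoplus\cA_{<0}T_w$. The Kazhdan--Lusztig element $c_w=\sum_{y\le w}p_{y,w}T_y$ is the unique bar-invariant element of $T_w+\cH_{<0}$.

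A set $X\subset W$ is {\em left closed} if the $c_z$ with $z\in X$ span a left ideal. We write $y\lel z$ if $y$ lies in every left closed set containing $z$. The equivalence classes of this preorder are the {\em left $L$-cells}. Right and two-sided $L$-cells are defined in the same way, and inversion exchanges left and right. Cells do not change when some of the values $L(S_i)$ are replaced by their negatives \cite[\S2]{Bo1}. We therefore consider only weight functions with nonnegative values.

\begin{conj}[Bonnaf\'e \cite{Bo1}]\label{conj}
There is a finite arrangement of rational hyperplanes in $\R^k$ such that, for left, right and two-sided cells,
\begin{itemize}
\item[(a)] the $L$-cells depend only on the facet containing $L$;
\item[(b)] the cells attached to a facet $F$ are the minimal nonempty sets which are unions of cells for every chamber whose closure contains $F$, and which are stable under translation (on the relevant sides) by the generators of weight zero on $F$.
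\end{itemize}
\end{conj}

We will use the following arrangement. Let $\nu$ be the maximum of $l(w_J)$ over the spherical subsets $J$, and take the hyperplanes $\{L\mid L(m)=0\}$ for all nonzero $m\in\Z^k$ with $|m_i|\le3\nu$. Then $L_0$ lies in the closure of the facet of $L$ if and only if
\begin{equation}\label{near}
L_0(m)<0\ \Longrightarrow\ L(m)<0\qquad\text{for all $m\in\Z^k$ with $|m_i|\le3\nu$.}
\end{equation}

Given $L_0$, let $N$ be the maximum of $L_0(w_J)$ over the spherical subsets, and let $\Omega$ be the set of spherical subsets at which it is attained. For spherical $J$ put
$$W_J^\tp=\{w\in W_J\mid L_0(w)=L_0(w_J)\},\qquad X_J=W^J\,W_J^\tp.$$
Finally, let
$$\Lambda=\Lambda(L_0)=\{x.w.y\mid x,y\in W,\ w\in W_I^\tp,\ I\in\Omega\}.$$

\begin{thm}\label{main}
Let $W$ be a Coxeter group of finite rank, and let $L_0$ lie in the closure of the facet of $L$. Then the following hold.
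\begin{itemize}
\item[(1)] The set $\Lambda$ is the lowest two-sided $L_0$-cell. This set and its partition into left $L_0$-cells depend only on the facet of $L_0$.
\item[(2)] The elements $c_z\in\cH_L$ with $z\in\Lambda$ span a two-sided ideal. In particular, $\Lambda$ is a union of two-sided $L$-cells.
\item[(3)] Every left $L_0$-cell in $\Lambda$ is a union of left $L$-cells. More precisely, it has the form $X_Id$ with $I\in\Omega$ and $d\in{}^IW$, in such a way that its left $L$-cells are the sets $\Gamma d$, where $\Gamma$ runs over the left $L$-cells in $X_I$. The cells $\Gamma$ and $\Gamma d$ afford isomorphic $\cH_L$-modules.
\end{itemize}
\end{thm}

The set $\Lambda(L_0)$ can be larger than the lowest $L$-cell, so the theorem also gives information about other $L$-cells.

\begin{exam}
Let $W$ be the cocompact hyperbolic reflection group whose diagram is the path $t,s_1,s_2,s_3$ with labels $4,3,5$. Here $\nu=15$. Let $L_0(t)=1$ and $L_0(s_i)=0$. Condition \eqref{near} holds as soon as $L(t)>45L(s_1)$. We have $N=3$, and $\Omega$ consists of $I=\{t,s_1,s_2\}$. The set $\Lambda$ consists of the elements having $ts_1ts_2s_1t$ as a factor. If $L(s_1)>0$, the lowest $L$-cell contains only those having $w_I$ as a factor.
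\end{exam}

\section{Results}\label{sec:res}

We fix $L_0$ for the whole section. The function $L$ will not appear before \S\ref{sec:kl}.

Let $S_0=\{s\in S\mid L_0(s)=0\}$ and $S_+=S\smallsetminus S_0$. For $J\subset S$ put $J_0=J\cap S_0$ and $J_+=J\cap S_+$. Let $W_0=W_{S_0}$, which is the set of elements of weight zero. A reflection, or its root, is {\em heavy} if the reflection is conjugate to an element of $S_+$. Otherwise it is {\em light}. The function $L_0$ is subadditive and weakly increasing for the Bruhat order.

Let $\Inv(z)$ be the set of reflections $t$ with $tz<z$, and let $\cN(z)$ be the set of heavy reflections in it. A reflection {\em separates} $x$ from $y$ if it lies in exactly one of $\Inv(x)$ and $\Inv(y)$. For spherical $J$ we have $W_J^\tp=W_{J_0}w_J=w_JW_{J_0}$, and hence
\begin{equation}\label{XJ}
p\in X_J\iff p\lambda s<p\lambda\quad\text{for all }\lambda\in W_{J_0},\ s\in J_+.
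\end{equation}
For the implication from right to left, take $p\lambda$ to be the longest element of $pW_{J_0}$.

\subsection{Degrees}
Until \S\ref{sec:kl} we work in the generic Hecke algebra over $\Z[\xi_1,\dots,\xi_k]$. In it $T_s^2=1+\xi_sT_s$, where $\xi_s=\xi_i$ for $s\in S_i$. We give $\xi_s$ the degree $L_0(s)$. Thus the light variables have degree zero, but they are not set equal to zero. The degree of an element of the algebra is the largest degree of its coefficients in the basis $(T_w)$. Multiplication by $T_\lambda$ with $\lambda\in W_0$ preserves degrees.

Write $T_xT_y=\sum_zf_{x,y,z}T_z$. The polynomials $f_{x,y,z}$ have nonnegative coefficients, so no cancellation occurs in products of basis elements. We write $h\succeq h'$ if all coefficients of $h-h'$ are polynomials with nonnegative coefficients. For example, $T_xT_y\succeq T_{xy}$. Since $f_{x,y,z^{-1}}$ is the value of the standard trace on $T_xT_yT_z$, we have
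\begin{equation}\label{cyc}
f_{x,y,z^{-1}}=f_{y,z,x^{-1}},\qquad f_{z,x,y}=f_{z^{-1},y,x}.
\end{equation}
Compute $f_{x,y,z}=f_{z^{-1},x,y^{-1}}$ by applying the letters of a reduced word for $z^{-1}$ to $T_x$ one at a time. In each term, the letters that do not contribute a factor $\xi_s$ have product $(xy)^{-1}$. Therefore
\begin{equation}\label{triv}
\deg f_{x,y,z}\le L_0(z)-L_0(xy).
\end{equation}

The theorem of Hu and Xue \cite[Theorem~1.5]{HX} concerns a weight function $L'$ with positive integer values on $S$. It states that after the substitution $\xi_s=v^{L'(s)}-v^{-L'(s)}$, each $f_{x,y,z}$ has degree in $v$ at most $\max_JL'(w_J)$, where $J$ is spherical. So every monomial $\xi^m$ of $f_{x,y,z}$ satisfies $L'(m)\le\max_JL'(w_J)$. By scaling and continuity, this remains true for all nonnegative real $L'$. Taking $L'=L_0$ and $L'=l$, we get
\begin{equation}\label{HX}
\deg T_xT_y\le N,\qquad\text{and}\qquad \textstyle\sum m_i\le\nu\ \text{ for every monomial $\xi^m$ of $f_{x,y,z}$.}
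\end{equation}

Let $J$ be spherical and $x\in W_J$. The polynomial $f_{w_J,w_J,x}=f_{x^{-1},w_J,w_J}$ has degree $L_0(x)$. Applying \eqref{HX} to $T_{aw_J}T_{w_Jb}$, we obtain
\begin{equation}\label{mid}
\deg T_aT_xT_b\le N-L_0(x)\qquad(a\in W^J,\ b\in{}^JW).
\end{equation}

The reflection argument in the next lemma is also used in \cite[\S2]{CH}.

\begin{lemma}\label{zero}
We have $\deg T_xT_y=0$ if and only if there is no heavy positive root $\beta$ with $x\beta<0$ and $y^{-1}\beta<0$. This condition is equivalent to $\cN(x)\subset\cN(xy)$, and to $L_0(xy)=L_0(x)+L_0(y)$.
\end{lemma}

\begin{proof}
Each of the last three conditions says that no heavy reflection separates $x$ from both $e$ and $xy$. If such a reflection exists, then $y=y_1.s.y_2$ with $s$ heavy and $xy_1s<xy_1$. Hence $T_xT_y\succeq\xi_sT_{xy_1y_2}$, and the degree is positive.

Conversely, suppose that there is no such root, and argue by induction on $l(y)$. Let $y=s.y'$. The pair $(xs,y')$ again satisfies the hypothesis, which settles the case $xs>x$. If $xs<x$, then $s$ is light and $T_xT_y=T_{xs}T_{y'}+\xi_sT_xT_{y'}$. It remains to check the hypothesis for $(x,y')$.

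Suppose that $\beta>0$ is heavy, $x\beta<0$ and $y'^{-1}\beta=y^{-1}s\beta<0$. By the hypothesis on $(x,y)$ we have $xs\beta>0$ and $y^{-1}\beta>0$. Write $s\beta=\beta+c\alpha_s$. Since $x\alpha_s<0$, the inequality $xs\beta>0$ forces $c<0$. Since $y^{-1}\alpha_s<0$, it follows that $y^{-1}s\beta>0$, a contradiction.
\end{proof}

\subsection{Blocks}
Let $\widetilde W$ be the subgroup generated by the heavy reflections. By \cite{Ga, BD}, $W=\widetilde W\rtimes W_0$, and $\widetilde W$ is a Coxeter group, possibly of infinite rank, with canonical generators
$$\widetilde S=\{\lambda s\lambda^{-1}\mid\lambda\in W_0,\ s\in S_+\}.$$
Its reflections are the heavy reflections, and the inversion set of $z$ in $\widetilde W$ is $\cN(z)$. The same applies to each $W_J$.

We call the cosets $B=zW_0$ {\em blocks} and regard them as the chambers of $\widetilde W$. The set $\cN(B)=\cN(z)$ is well defined and determines $B$. The {\em walls} of $B$ are the reflections $psp^{-1}$ with $p\in B$ and $s\in S_+$. Those lying in $\cN(B)$ are its {\em lower walls}. Being conjugate to a descent set in $\widetilde W$, the lower walls generate a finite group.

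\begin{lemma}\label{residue}
Let $\Delta$ be a set of walls of a block $B$ that generates a finite group. Then there are $p\in B$ and a spherical set $J$ such that
$$\Delta=\{p\lambda s\lambda^{-1}p^{-1}\mid\lambda\in W_{J_0},\ s\in J_+\}.$$
\end{lemma}

\begin{proof}
We may assume that $B=W_0$. Average a point of the open fundamental chamber of the Tits cone over $\langle\Delta\rangle$. The resulting point $\omega$ is interior to the cone. It vanishes on the roots of $\Delta$. It is positive on the positive roots of $\widetilde S\smallsetminus\Delta$, because $\langle\Delta\rangle$ keeps these roots positive. In particular, $\omega$ is nonnegative on all heavy positive roots.

Let $p$ be the shortest element whose closed chamber contains $\omega$. Then $\cN(p)=\emptyset$, so $p\in W_0$. The stabilizer of $\omega$ is $pW_Jp^{-1}$ with $J$ spherical. Let $\Delta'$ be the set on the right-hand side of the statement. It consists of elements of $\widetilde S$ fixing $\omega$, so $\Delta'\subset\Delta$. The group $\langle\Delta'\rangle$ contains all heavy reflections fixing $\omega$, and so it contains $\Delta$. Both sets consist of Coxeter generators of $\widetilde W$, hence they are equal.
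\end{proof}

\subsection{Tight pairs}
Let $p\in W$ and $s\in S_+$ with $ps<p$. We say that $(p,s)$ is {\em tight} if there is an element $u$ with
$$su<u\qquad\text{and}\qquad\deg T_{ps}T_u\ge N-L_0(s).$$
This notion is modelled on \cite[Proposition~4.1(ii)]{HX}, and parts (a) and (b) of the next lemma follow the proof given there. Part (c) is what allows us to deal with zero weights.

\begin{lemma}\label{tight}
Let $(p,s)$ be tight, and put $t=psp^{-1}$.
\begin{itemize}
\item[(a)] If $sy>y$, then $\deg T_pT_{sy}\le L_0(s)+\deg T_pT_y$.
\item[(b)] Let $J$ be a spherical set containing $s$, and let $a$ be the shortest element of $pW_J$. Then $t$ is the only heavy reflection separating $a$ from $ta$.
\item[(c)] If $qs'q^{-1}=t$ with $s'\in S$, and $\cN(p)\subset\cN(q)$, then $(q,s')$ is tight.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be as in the definition.

(a) From $T_zT_xT_y\succeq f_{z,x,x'}T_{x'}T_y$, together with \eqref{cyc} and \eqref{HX}, we get
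$$|\deg T_xT_y-\deg T_{x'}T_y|\le N-\deg f_{z,x,x'}.$$
We have $T_pT_u\succeq\xi_sT_{ps}T_u$. So by \eqref{cyc} there is a $z$ with $\deg f_{z,ps,u^{-1}}\ge N-L_0(s)$ and $\deg f_{z,p,u^{-1}}=N$. Comparing both $ps$ and $p$ with $u^{-1}$, we find that $\deg T_{ps}T_y\le L_0(s)+\deg T_pT_y$. Now use $T_pT_{sy}=T_{ps}T_y+\xi_sT_pT_y$.

(b) Write $p=a.w$ and $u=w'.b$ with $w,w'\in W_J$ and $b\in{}^JW$. Then $ws<w$ and $sw'<w'$. By tightness there is an $x\in W_J$ with
\begin{equation}\label{local}
\deg f_{ws,w',x}+\deg T_aT_xT_b\ge N-L_0(s).
\end{equation}
By \eqref{mid}, $\deg f_{ws,w',x}\ge L_0(x)-L_0(s)$. Since $T_wT_{w'}\succeq\xi_sT_{ws}T_{w'}$, we also have $\deg f_{w,w',x}\ge L_0(x)$. Now \eqref{triv} gives $L_0(wsw')\le L_0(s)$ and $L_0(ww')=0$. Hence $a^{-1}ta=(wsw')(ww')^{-1}$ has weight at most $L_0(s)$, which is the assertion.

(c) Put $d=p^{-1}q$ and use induction on $l(d)$. As $t$ does not separate $p$ from $q$, we have $sd=ds'>d$. Suppose that $d\ne e$, and let $r$ be a left descent of $d$. Then $r\neq s$, and both are left descents of $sd$. So $J=\{r,s\}$ is spherical and $d=(sw_J).d_1$ for some $d_1$ (this is Deodhar's decomposition \cite{De}). Put $\hat p=psw_J$ and $\hat s=w_Jsw_J$. Then $\hat p\hat s\hat p^{-1}=t$ and $\cN(p)\subset\cN(\hat p)\subset\cN(q)$. It is enough to show that $(\hat p,\hat s)$ is tight.

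We use the notation of (b) for this $J$. Every reflection of $pW_Jp^{-1}$ other than $t$ separates $p$ from $\hat p$, so it does not belong to $\cN(p)$. Thus $L_0(ws)=0$, and either $ws=e$, or $ws=r$ and $r$ is light. The element $x$ in \eqref{local} therefore satisfies $\deg T_aT_xT_b\ge N-L_0(s)$.

Moreover, either $x=wsw'$, or $x=w'$ and $rw'<w'$; in the second case $x=w_J$. In both cases $t$ separates $ax$ from $e$, and hence from $\hat p\hat s$. So $w''=(\hat p\hat s)^{-1}ax\in W_J$ has left descent $\hat s$. Since $T_{\hat p\hat s}T_{w''b}\succeq T_aT_xT_b$, the pair $(\hat p,\hat s)$ is tight.
\end{proof}

We call a block $B\ne W_0$ {\em tight} if all pairs $(p,s)$ with $p\in B$, $s\in S_+$ and $ps<p$ are tight.

\begin{prop}\label{key}
A tight block meets $X_J$ for some $J\in\Omega$.
\end{prop}

\begin{proof}
Let $\Delta$ be the set of lower walls of the tight block $B$. Let $Q$ be the set of blocks not separated from $B$ by any element of $\Delta$. It is convex in the chamber system of $\widetilde W$. The proof has two steps.

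{\em Step 1: $\cN(B)\subset\cN(C)$ for every $C\in Q$.}
Suppose not. Choose a counterexample $B_n$ nearest to $B$, and a minimal gallery $B=B_0,\dots,B_n$ of blocks. The wall $h$ between $B_{n-1}$ and $B_n$ lies in $\cN(B)\smallsetminus\Delta$, so $n\ge2$. The wall $h'$ between $B_{n-2}$ and $B_{n-1}$ is not in $\cN(B)$. Thus $h$ and $h'$ are lower walls of $B_{n-1}$. They generate a finite dihedral group $D$, say of order $2m$.

Let $C$ be the projection of $B$ to the residue $DB_{n-1}$. It lies on a minimal gallery from $B$ to $B_{n-2}$, so $C\in Q$ and $\cN(B)\subset\cN(C)$. No reflection of $D$ separates $B$ from $C$. Hence $\cN(C)\cap D=\cN(B)\cap D$, and this set contains $h$ but not $h'$. In particular, $C$ has exactly one lower wall $t$ in $D$, and $t\in\cN(B)$.

The block $tC$ is at distance less than $n$ from $B$, and $t\notin\cN(tC)$. By the choice of $B_n$ we have $tC\notin Q$, that is, $t\in\Delta$. So $t\ne h$, and $j=|\cN(C)\cap D|$ satisfies $2\le j\le m-1$. Now $t$ is the $j$-th wall crossed on the way to $C$ from the block of the residue nearest to $W_0$. It is therefore not one of the two canonical generators of $D$. This means that some reflection of $D$ other than $t$ separates $e$ from $t$.

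Apply Lemma~\ref{residue} to the two walls of $C$ in $D$. We obtain $q\in C$, a spherical set $K$ and $s'\in K$ with $qs'q^{-1}=t$ and $D\subset qW_Kq^{-1}$. Since $t\in\Delta$, the pair $(q,s')$ is tight by Lemma~\ref{tight}(c). Let $a$ be the shortest element of $qW_K$. No reflection of $D$ separates $a$ from $e$, and so none separates $ta$ from $t$. Hence a reflection of $D$ other than $t$ separates $a$ from $ta$. This contradicts Lemma~\ref{tight}(b).

{\em Step 2.} Apply Lemma~\ref{residue} to $B$ and $\Delta$, choosing $p$ to be shortest in $pW_{J_0}$. By \eqref{XJ}, $p\in X_J$. We claim that
\begin{equation}\label{step2}
\deg T_pT_{wb}\le L_0(w)\qquad(w\in W_J,\ b\in{}^JW).
\end{equation}
If $L_0(w)=0$, then the block of $pwb$ lies in $Q$, and the claim follows from Step~1 and Lemma~\ref{zero}. Otherwise write $w=\lambda.s.w'$ with $\lambda\in W_{J_0}$ and $s\in J_+$. The pair $(p\lambda,s)$ is tight, so Lemma~\ref{tight}(a) gives
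$$\deg T_pT_{wb}=\deg T_{p\lambda}T_{sw'b}\le L_0(s)+\deg T_p(T_\lambda T_{w'})T_b.$$
The product $T_\lambda T_{w'}$ has degree zero and involves only elements of $W_J$ of weight $L_0(w')$. So \eqref{step2} follows by induction on $L_0(w)$.

As $B\ne W_0$, there is an $s\in J_+$. The pair $(p,s)$ is tight, so $\deg T_pT_u=N$ for some $u$. By \eqref{step2}, $L_0(w_J)\ge N$, and hence $J\in\Omega$.
\end{proof}

\subsection{Primitive pairs}
For $I\in\Omega$ let
$$U_I=\{u\in W\mid\cN(u)\cap W_I=\emptyset\}=W_{I_0}\,{}^IW.$$
This is a union of blocks. If $u=\lambda d$ with $\lambda\in W_{I_0}$ and $d\in{}^IW$, then $X_Iu=X_Id$.

\begin{lemma}\label{cone}
Let $I\in\Omega$, $z\in X_I$ and $u\in U_I$.
\begin{itemize}
\item[(a)] We have $\cN(z)\subset\cN(zu)$.
\item[(b)] If $s\in S_+$ and $us\notin U_I$, then $zus<zu$ and $(zu,s)$ is tight.
\item[(c)] If $zu\in X_J$ for a spherical set $J$, then $X_Iu\subset X_J$.
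\end{itemize}
\end{lemma}

\begin{proof}
Write $u=\lambda d$ as above. Replacing $z$ by $z\lambda$, we may assume in (a) and (b) that $u=d$. Then $\deg T_zT_d=0$ by \eqref{mid}, and (a) follows from Lemma~\ref{zero}.

In (b) we have $ds\notin{}^IW$, so $ds=s'd$ with $s'\in I_+$. The pair $(z,s')$ is tight, because $\deg T_{zs'}T_{w_I}\ge N-L_0(s')$. Now apply (a) and Lemma~\ref{tight}(c).

For (c), let $u'\in uW_0$ and $s\in S_+$. By (a), $L_0(zy)=L_0(z)+L_0(y)$ for all $y\in U_I$. Together with (b), this shows that $zu's<zu'$ if and only if $u's<u'$ or $u's\notin U_I$. This condition does not depend on $z\in X_I$, so (c) follows from \eqref{XJ}.
\end{proof}

Define the {\em size} of $d\in W$ to be $\sigma(d)=(L_0(d),l(d))$. Sizes are well ordered lexicographically, and $d'<d$ implies $\sigma(d')<\sigma(d)$. From now on a {\em pair $(I,d)$} consists of $I\in\Omega$ and $d\in{}^IW$. It is {\em primitive} if there is no pair $(J,d')$ with $X_Id\subset X_Jd'$ and $\sigma(d')<\sigma(d)$.

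\begin{lemma}\label{short}
Let $(I,d)$ be primitive and $z\in X_I$. Then no tight block $B$ satisfies $\cN(z)\subsetneq\cN(B)\subset\cN(zd)$.
\end{lemma}

\begin{proof}
Suppose that $B$ is such a block. By Proposition~\ref{key} there are $J\in\Omega$ and $p\in B\cap X_J$. Put $u=z^{-1}p$ and $u'=p^{-1}zd$. The inclusions show that $u\in U_I$ and $L_0(u')=L_0(d)-L_0(u)<L_0(d)$. The heavy reflections of $pW_Jp^{-1}$ lie in $\cN(p)\subset\cN(zd)$, so $u'\in U_J$. By Lemma~\ref{cone}(c), $X_Id=X_Iuu'\subset X_Ju'$. This contradicts primitivity.
\end{proof}

We can now prove the estimate on which the theorem depends.

\begin{prop}\label{strict}
Let $(I,d)$ be primitive. Then
\begin{itemize}
\item[(a)] $zd=z.d$ for all $z\in X_I$;
\item[(b)] $\deg T_{xy}T_d<N-L_0(y)$ for all $x\in W^I$ and $y\in W_I\smallsetminus W_I^\tp$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Y=X_I^{-1}=w_IU_I$. This is the set of elements $q$ such that $\cN(q)$ contains all heavy reflections of $W_I$. It is convex in $W$ and is a union of blocks.

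(a) Suppose that the assertion fails. Then some reflection $r\in\Inv(d)$ lies in $\Inv(q)$ for some $q\in Y$. Since $r\notin W_I$, it separates $q$ from $w_I\in Y$. By convexity, $Y$ contains two elements exchanged by $r$. So there is a $z$ with $z,zr\in X_I$.

We first show that $rd\in U_I$. Let $\eta$ be the positive root of $r$, and let $\alpha$ be a heavy positive root of $W_I$. Write $r\alpha=\alpha-c\eta$. If $c\ge0$, then $d^{-1}r\alpha>0$, because $d^{-1}\alpha>0$ and $d^{-1}\eta<0$. If $c<0$, then $r\alpha>0$ and $z(r\alpha)<0$, so $d^{-1}r\alpha>0$ by Lemmas~\ref{cone}(a) and~\ref{zero}. Thus $rd\in U_I$.

If $r\in U_I$, then $X_Ir\subset X_I$ by Lemma~\ref{cone}(c), and so $X_Id\subset X_I(rd)$. As $rd<d$, this contradicts primitivity. Hence $r\notin U_I$, and the set $zU_I\cap zrU_I$ contains $zd$ but not $z$. Among the blocks in this set with $\cN(B)\subset\cN(zd)$, choose $B$ with $\cN(B)$ minimal. Then $\cN(z)\subsetneq\cN(B)$ by Lemma~\ref{cone}(a). Crossing any lower wall of $B$ leads out of $zU_I$ or out of $zrU_I$. So $B$ is tight by Lemma~\ref{cone}(b), contrary to Lemma~\ref{short}.

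(b) The weak inequality is \eqref{mid}. Let $w\in W_I^\tp$ and $d'\in{}^IW$. Call the element $wd'\in Y$ {\em critical} if $\deg T_{xy}T_{d'}=N-L_0(y)$ for some $x\in W^I$ and $y\in W_I\smallsetminus W_I^\tp$. This forces $L_0(d')>0$. For $r\in S_0$, either $d'r\in{}^IW$ or $d'r\in W_{I_0}d'$. As multiplication by $T_r$ preserves degrees, the critical elements form a union of blocks.

Suppose that $w_Id$ is critical. Among the critical blocks with $\cN(B)\subset\cN(w_Id)$, choose $B$ with $\cN(B)$ minimal. Then $\cN(w_I)\subsetneq\cN(B)$. By Lemma~\ref{short}, we reach a contradiction if we show that $B$ is tight.

Let $q=wd'\in B$ and $s\in S_+$ with $qs<q$. If $d's>d'$, then $d's\notin{}^IW$, and $(q,s)$ is tight by Lemma~\ref{cone}(b). Suppose that $d's<d'$. Then $qs\in Y$, and $qs$ is not critical by the choice of $B$. Take $x,y$ showing that $q$ is critical, and put $h=T_{xy}T_{d's}$. We have
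$$\deg h<N-L_0(y)=\deg hT_s.$$
So for some $z$ with $zs<z$, the coefficient of $T_z$ in $h$ has degree $N-L_0(y)-L_0(s)$. Put $\lambda=w_Iw^{-1}\in W_{I_0}$. Then
$$(T_{xw_I}T_\lambda)T_{qs}=T_{xw_I}T_{w_Id's}\succeq f_{w_I,w_I,y}\,h,$$
and $T_{xw_I}T_\lambda$ has degree zero. Hence $\deg f_{g,qs,z}\ge N-L_0(s)$ for some $g$. By \eqref{cyc}, $\deg T_{qs}T_{z^{-1}}\ge N-L_0(s)$, so $(q,s)$ is tight.
\end{proof}

\subsection{Kazhdan--Lusztig bases}\label{sec:kl}
We now take $L$ satisfying \eqref{near}, and work in $\cH=\cH_L$. This is the specialization $\xi_s=v^{L(s)}-v^{-L(s)}$ of the generic algebra. The choice $L=L_0$ is allowed. We begin with the standard observation behind \cite{Ge, Gu1}.

\begin{lemma}\label{basis}
Let $\cM\subset\cH$ be a bar-stable $\cA$-submodule with a basis $(E_z)_{z\in X}$ such that $E_z\in T_z+\sum_{y<z}\cA_{<0}T_y$. Then
$$c_z\in E_z+\sum_{y\in X,\ y<z}\cA_{<0}E_y\qquad(z\in X).$$
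In particular, $(c_z)_{z\in X}$ is a basis of $\cM$.
\end{lemma}

\begin{proof}
The element $\overline{E_z}-E_z$ lies in $\cM$ and involves only $T_y$ with $y<z$. So it is a combination of the $E_y$ with $y\in X$ and $y<z$. The usual recursive construction \cite[5.2]{L2} now yields a bar-invariant element of the stated form. It lies in $T_z+\cH_{<0}$, so it equals $c_z$.
\end{proof}

For $J\subset S$, let $\cH_J\subset\cH$ be the Hecke algebra of $W_J$.

\begin{lemma}\label{finite}
Let $I\in\Omega$. The $c_w$ with $w\in W_I^\tp$ span a two-sided ideal $\cB_I$ of $\cH_I$. Moreover, $c_w=\sum_{w'\in W_I^\tp}p_{w',w}b_{w'}$, where
$$b_w=T_w+\sum_{y\in W_I\smallsetminus W_I^\tp}\beta_{y,w}T_y$$
and each $\beta_{y,w}$ is a $\Z$-combination of powers $v^{L(m)}$ with $|m_i|\le2\nu$ and $L_0(m)=L_0(y)-N$.
\end{lemma}

\begin{proof}
A heavy generator is never joined to a light one by an odd label. So there is a homomorphism $\rho\colon\cH_I\to\cH_{I_0}$ which is the identity on $\cH_{I_0}$ and sends $T_s$ to $v^{L(s)}$ for $s\in I_+$. It commutes with the bar involution and with $T_y\mapsto T_{y^{-1}}$. Let $\cB_I$ be the orthogonal complement of $\ker\rho$ for the form in which the $T_y$ are orthonormal. This form comes from the trace, so $\cB_I$ is the annihilator of $\ker\rho$. It is thus a bar-stable two-sided ideal.

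Let $\tilde w$ be the shortest element of $W_I^\tp=W_{I_0}w_I$. The elements $\rho(T_{\lambda\tilde w})=T_\lambda\rho(T_{\tilde w})$, with $\lambda\in W_{I_0}$, form a basis of $\cH_{I_0}$. Define $\beta_{y,w}$ by
$$\rho(T_y)=\sum_{w\in W_I^\tp}\beta_{y,w}\rho(T_w).$$
The elements $T_y-\sum_w\beta_{y,w}T_w$ with $y\notin W_I^\tp$ form a basis of $\ker\rho$, so the $b_w$ form a basis of $\cB_I$.

Now $\beta_{y,\lambda\tilde w}$ is the coefficient of $T_\lambda$ in $\rho(T_y)\rho(T_{\tilde w})^{-1}$. The heavy letters of $y$ and $\tilde w$ contribute a power of $v$ to this product. The light letters contribute at most $2\nu$ factors $T_r^{\pm1}$. This gives the stated form of $\beta_{y,w}$, and \eqref{near} shows that $\beta_{y,w}\in\cA_{<0}$.

The span $V$ of the $T_y$ with $y\in W_I\smallsetminus W_I^\tp$ is bar-stable, and $\cH_I=\cB_I\oplus V$. The projection of $c_w$ to $\cB_I$ is $\sum p_{w',w}b_{w'}$. It is bar-invariant and lies in $T_w+\cH_{<0}$, so it equals $c_w$.
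\end{proof}

Let $\cM_I=\cH\cB_I$. Apply Lemma~\ref{basis} to its basis $T_xc_w$, where $x\in W^I$ and $w\in W_I^\tp$. We see that $\cM_I$ is spanned by the $c_z$ with $z\in X_I$, and that
\begin{equation}\label{ind}
c_{xw}\in T_xb_w+\sum_{x'\in W^I,\ w'\in W_I^\tp}\cA_{<0}T_{x'}b_{w'}.
\end{equation}
For a size $\sigma$ put
$$\Lambda_{<\sigma}=\bigcup X_Id,\qquad\cI_{<\sigma}=\sum\cM_IT_d,$$
where $(I,d)$ runs over the pairs with $\sigma(d)<\sigma$. Define $\Lambda_{\le\sigma}$ and $\cI_{\le\sigma}$ similarly. Both $\cI_{<\sigma}$ and $\cI_{\le\sigma}$ are left ideals.

\begin{prop}\label{ideal}
For every $\sigma$, the ideal $\cI_{\le\sigma}$ is spanned by the $c_z$ with $z\in\Lambda_{\le\sigma}$. If $(I,d)$ is primitive of size $\sigma$, then
\begin{equation}\label{cong}
c_zT_d\equiv c_{zd}\pmod{\cI_{<\sigma}}\qquad(z\in X_I).
\end{equation}
\end{prop}

\begin{proof}
By induction we may assume that $\cI_{<\sigma}$ is spanned by the $c_z$ with $z\in\Lambda_{<\sigma}$. Let $(I,d)$ be a pair of size $\sigma$. Since $\cM_I\cH_I\subset\cM_I$, we have
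\begin{equation}\label{lower}
\cM_IT_y\subset\cI_{<\sigma}\qquad\text{for all }y<d.
\end{equation}

Suppose first that $(I,d)$ is not primitive. Then $X_Id\subset\Lambda_{<\sigma}$, so $c_{wd}\in\cI_{<\sigma}$ for $w\in W_I^\tp$. Apply Lemma~\ref{basis} to $\cB_I\cH$, with its basis $c_{w'}T_{d'}$. It expresses $c_{wd}-c_wT_d$ through terms with $d'<d$, and terms with $d'=d$ and $w'<w$. By \eqref{lower} and induction on $w$, we get $c_wT_d\in\cI_{<\sigma}$. So this pair adds nothing to $\Lambda_{<\sigma}$ or to $\cI_{<\sigma}$.

Now let $(I,d)$ be primitive. By Proposition~\ref{strict}(a),
$$T_xb_wT_d=T_{xwd}+\sum_y\beta_{y,w}T_{xy}T_d.$$
Let $v^{L(m)}$ be a term of $\beta_{y,w}$ as in Lemma~\ref{finite}, and let $\xi^{m'}$ be a monomial occurring in $T_{xy}T_d$. By Proposition~\ref{strict}(b), $L_0(m+m')<0$. By \eqref{HX}, $|m_i+m'_i|\le3\nu$. Hence $L(m+m')<0$ by \eqref{near}, and the sum over $y$ lies in $\cH_{<0}$.

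From \eqref{ind} we now obtain $c_zT_d-c_{zd}\in\cH_{<0}$ for $z\in X_I$. By \eqref{lower}, this difference is bar-invariant modulo $\cI_{<\sigma}$. For $y\notin\Lambda_{<\sigma}$, the coefficient of $c_y$ in it is therefore a bar-invariant element of $\cA_{<0}$, so it is zero. This proves \eqref{cong}, and the first assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $\Lambda$ is the union of the sets $X_Id$ over all pairs. Each such set is contained in one coming from a primitive pair, which lies in $\Lambda$ by Proposition~\ref{strict}(a). Conversely, let $z=x.w.y$ with $w\in W_I^\tp$ and $I\in\Omega$. Then $xw\in X_I$ and $y\in U_I$, so $z\in X_Id$ for some $d\in{}^IW$. By Proposition~\ref{ideal}, $\Lambda$ is left closed. It is also stable under inversion, and this proves (2).

Next we show that $X_I$ is a single left $L_0$-cell for $I\in\Omega$. We know that it is left closed. In $\cH_{L_0}$ we have $T_rc_y=c_{ry}$ for $r\in S_0$, so the elements of $W_I^\tp$ lie in one left cell. Let $z=x.w\in X_I$ with $w\in W_I^\tp$. Then $z\lel w$.

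For the opposite inequality, note that $W_I^\tp$ is stable under left multiplication by $I_0$, and that its elements have all of $I_+$ as left descents. So the generic product $T_{w^{-1}}T_w$ has a term in which every heavy letter contributes its variable and no light letter does. This term is a multiple of some $T_{w'}$ with $w'\in W_I^\tp$, and it has degree $N$. Since $T_{z^{-1}}T_z\succeq T_{w^{-1}}T_w$, the coefficient of $v^NT_{w'}$ in $T_{z^{-1}}T_z\in\cH_{L_0}$ is nonzero. By \eqref{HX}, it equals the coefficient of $v^Nc_{w'}$ in $T_{z^{-1}}c_z$. Thus $w'\lel z$, and $X_I$ is a left $L_0$-cell.

Now take an element of $\Lambda$, and choose a pair $(I,d)$ of least size $\sigma$ such that $X_Id$ contains it. This pair is primitive, and $X_Id\not\subset\Lambda_{<\sigma}$. Consider the homomorphism of left modules
$$\psi\colon\cM_I\to\cH/\cI_{<\sigma},\qquad h\mapsto hT_d.$$
By \eqref{cong}, it sends $c_z$ to the class of $c_{zd}$. Its kernel is spanned by the $c_z$ with $zd\in\Lambda_{<\sigma}$, so these $z$ form a proper left closed subset of $X_I$. Taking $L=L_0$, we see that this subset is empty.

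Hence, for every $L$ satisfying \eqref{near}, the set $X_Id$ is the difference of the left closed sets $\Lambda_{<\sigma}\cup X_Id$ and $\Lambda_{<\sigma}$. The map $\psi$ identifies $\cM_I$ with the corresponding subquotient of $\cH$ and respects the Kazhdan--Lusztig bases. For $L=L_0$ this shows that $X_Id$ is a left $L_0$-cell. For general $L$ it proves (3).

It remains to prove (1). We work with $L_0$-cells. The left cell $X_Id$ meets the right cell $X_I^{-1}$ in $w_Id$. For $I,J\in\Omega$, the longest element of $W_IW_J$ lies in $X_I^{-1}\cap X_J$. Together with (2), this shows that $\Lambda$ is a single two-sided cell. For every $y\in W$, the longest element of $yW_I$ lies in $\Lambda$ and is below $y$ in the right preorder. So $\Lambda$ is the lowest cell.

Finally, the sets $S_0$ and $\Omega$ depend only on the facet of $L_0$, and so does $\Lambda$. If $L$ and $L_0$ lie in the same facet, then (3) applies in both directions. The two partitions of $\Lambda$ into left cells therefore agree.
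\end{proof}

\section{Applications}\label{sec:appl}

We keep the notation of \S\ref{sec:res}, and assume that $L$ and $L_0$ satisfy \eqref{near}.

\subsection{The highest cell}
The same arrangement works at the other end of the cell order, even when $W_0$ is infinite.

\begin{prop}\label{high}
The $c_y\in\cH_L$ with $y\notin W_0$ span a two-sided ideal. Hence $W_0$, which is the $L_0$-cell of the identity, is a union of two-sided $L$-cells.
\end{prop}

\begin{proof}
Let $\pi\colon\cH\to\cH_{S_0}$ be the homomorphism which is the identity on $\cH_{S_0}$ and sends $T_s$ to $-v^{-L(s)}$ for $s\in S_+$. Its kernel is a bar-stable two-sided ideal, with basis $T_y-\pi(T_y)$ for $y\notin W_0$. Write $y=\lambda_0.s_1.\lambda_1\cdots s_n.\lambda_n$ with $n\ge1$, $s_j\in S_+$ and $\lambda_j\in W_0$. Then
$$\pi(T_y)=\pm v^{-L(s_1)-\dots-L(s_n)}\,T_{\lambda_0}\cdots T_{\lambda_n}.$$
By \eqref{HX}, each of the $n$ multiplications contributes monomials $\xi^m$ with at most $\nu$ factors, all of them light. By \eqref{near}, $L(m)<L(s_j)$ for every such $m$ and every $j$. So $\pi(T_y)\in\sum_{\lambda<y}\cA_{<0}T_\lambda$, and Lemma~\ref{basis} applies to $\ker\pi$. For $L=L_0$ we have $T_rc_y=c_{ry}$ for $r\in S_0$, so $W_0$ is a single cell.
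\end{proof}

\subsection{Weights with at most three two-sided cells}
When there is at most one cell between the two extreme ones, our results cover all two-sided cells.

\begin{cor}\label{three}
Suppose that $S_+$ is one of the classes $S_i$, and that $L_0=1$ on $S_+$. Suppose also that $L_0(w_J)\in\{0,1,N\}$ for every spherical set $J$. Then every two-sided $L_0$-cell is a union of two-sided $L$-cells.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{high}, it is enough to show that $W\smallsetminus(\Lambda\cup W_0)$ lies in one two-sided $L_0$-cell. The algebra $\cH_{L_0}$ is the semidirect product of the equal parameter Hecke algebra of $\widetilde W$ with $W_0$, and this decomposition is compatible with the Kazhdan--Lusztig bases \cite[\S2]{Bo1}. So we need only consider elements $z\ne e$ of $\widetilde W\smallsetminus\Lambda$.

Suppose that a block $B$ with $\cN(B)\subset\cN(z)$ has two lower walls. By Lemma~\ref{residue} and \eqref{XJ}, it contains an element $p\in X_J$ with $L_0(w_J)\ge2$. Then $J\in\Omega$ and $z\in pU_J\subset\Lambda$, a contradiction. Hence $z$ has a unique reduced expression in $\widetilde W$. By \cite[Proposition~3.8]{L1}, it lies in the two-sided cell of each of its letters. Each letter is conjugate under $W_0$ to an element of $S_+$. The elements of $S_+$ span a connected subdiagram, so by the same proposition they lie in one two-sided cell.
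\end{proof}

\begin{exam}
Let the diagram of $W$ be a path $t,s_1,\dots,s_n$ with labels $6,3,\dots,3$. For $n=2$ this is the affine Weyl group of type $\tilde{\mathrm G}_2$. For $n=3$ it is a hyperbolic reflection group of finite covolume. Let $L_0(t)=1$ and $L_0(s_i)=0$. A spherical subset cannot contain all of $t,s_1,s_2$, so $L_0(w_J)\in\{0,1,3\}$. By Corollary~\ref{three}, every two-sided $L_0$-cell is a union of two-sided $L$-cells as soon as $L(t)>3\nu L(s_1)$. This holds for all $n$.
\end{exam}

\end{document}
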